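\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{A window of wall friction for the Brazil nut effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Large heavy beads in a vertically shaken bed can move from the
bottom (Reverse Brazil Nut effect, RBNE) to the top (Brazil Nut
effect, BNE) when friction grows. This has been attributed to a
sidewall convection that is assumed to strengthen with friction.
Here we derive that convection from Coulomb's law, for a viscous bed
bouncing in a tall tube, and solve the resulting segregation
problem. For all shaking accelerations between $g$ and
$\sqrt{1+\pi^2}\,g$ we prove that the roll can only descend at the
wall. No change of packing density is needed. The roll grows with
friction at first, but it vanishes again at a finite friction
coefficient. The BNE is therefore confined to a window of friction,
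with the RBNE on both sides. We obtain the exact segregation
criterion of the model, limiting formulas for both thresholds, and
the shape and width of the transitions.
\end{abstract}

\maketitle

Whether large grains rise or sink in a shaken mixture is decided by
several competing mechanisms \cite{kudrolli,schroeter}, and friction
can tip the balance. Ulrich, Schr\"oter, and Swinney \cite{ulrich}
observed an abrupt change from the RBNE to the BNE as wear raised
the friction coefficient $\mu$ of their beads. They proposed that
sidewall convection \cite{knight} overtakes sinking by weight
\cite{huerta}, and they assumed that the convection grows with
$\mu$. Simulations by Matsumura {\it et al.} \cite{matsumura} later
showed that the BNE needs a minimum friction and weakens at high
friction, which they ascribed to the locking of grains. Segregation
criteria from kinetic theory \cite{garzo,gonzalez} treat smooth
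grains and contain no sidewall convection. We know of no theory that
leads from the friction law to the transition. Here we give one for
a continuum model. It yields the assumption of Ref.~\cite{ulrich} at
small $\mu$, shows that this assumption fails at large $\mu$, and
predicts a second transition back to the RBNE. All results are
analytical.

{\it Model.-} A vertical tube of radius $a$ moves as $A\cos\theta$,
where $\theta=\omega t$. In its frame the upward force per unit mass
is $gF$, with
\begin{equation}
F(\theta)=\Gamma\cos\theta-1,\qquad \Gamma=A\omega^2/g .
\end{equation}
We consider $1<\Gamma<\sqrt{1+\pi^2}\approx3.30$, the range in which
a completely inelastic ball \cite{mehta} takes off and comes to rest
again in every cycle. We make four assumptions.

(i) The bed is an incompressible fluid of density $\rho$, viscosity
$\eta$, and height $H\gg a$. Its velocity $u(r,t)$ is vertical. The
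end zones where the flow turns are neglected, and so is air.

(ii) In flight the bed presses on the sidewall with a constant
normal stress $p$. The downward wall stress $\tau$ obeys Coulomb's
law: $|\tau|\le\mu p$, and during slip it has magnitude $\mu p$ and
opposes the slip.

(iii) The shear profile follows the wall stress without delay, which
is appropriate for a very viscous bed. Landing is completely
inelastic.

(iv) The large particles are dilute. They follow the cycle-averaged
flow, settle through it with speed $w>0$, and diffuse with
coefficient $D>0$. Their centers are excluded from a wall layer of
thickness $d<a$, comparable to their radius $R$.

Only $\mu$ is varied. Continuum descriptions of shaken beds go back
to Refs.~\cite{bourzutschky,hayakawa}. The closest precursors of our
picture are Refs.~\cite{pastor,rodriguez}, which trace convection to
the drag of the wall on the flying bed. The exclusion in (iv) is the
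mechanism of Ref.~\cite{knight}, in the form used in hydrodynamic
chromatography \cite{dimarzio}.

Let $v$ be the cross-sectional mean of $u$. By (iii), $\partial_tu$
is replaced by $dv/dt$ in the momentum equation. Then $\nabla^2u$ is
uniform, and
\begin{equation}
u=v+\frac{\tau\,(a^2-2r^2)}{4\eta a},\qquad
\rho\frac{dv}{dt}=\rho gF-\frac{2\tau}{a}
\label{profile}
\end{equation}
in flight. The slip velocity is $v-\tau a/4\eta$. Hence
$\tau=4\eta v/a$ until $|\tau|$ reaches $\mu p$. We now measure $v$
in units of $g/\omega$ and the gap $h$ under the bed in units of
$g/\omega^2$. With a dot for $d/d\theta$,
\begin{gather}
\dot h=v,\qquad \dot v=F(\theta)-\phi(v),\label{flight}\\
\phi(v)={\rm sgn}(v)\,\min(|v|/\epsilon,\,m),\label{law}\\
m=\frac{2\mu p}{\rho ga},\qquad
\epsilon=\frac{\rho\omega a^2}{8\eta}.
\end{gather}
Thus $m$ is the friction coefficient in scaled form. The bed takes
off with $h=v=0$ at $\theta=-\alpha$, where
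$\alpha=\arccos(1/\Gamma)$, and lands at a phase $\theta_L$.
Equation (\ref{flight}) gives $v=G-\Phi$, where
\begin{align}
G(\theta)&=\Gamma\sin\theta+\tan\alpha-\theta-\alpha,\\
\Phi(\theta)&=\int_{-\alpha}^{\theta}\phi(v)\,d\theta' .
\end{align}
The frictionless velocity $G$ has its maximum
$G(\alpha)=2(\tan\alpha-\alpha)$ and then decreases until
$2\pi-\alpha$. Our range of $\Gamma$ means $\tan\alpha<\pi$, so
$G(\pi)<0$ and $G$ has a zero $\beta\in(\alpha,\pi)$. We write
$T_\uparrow=\alpha+\beta$ and $T_\downarrow$ for the durations of
the frictionless rise and fall.

We show below that $\theta_L<2\pi-\alpha$. The bed then rests, with
$u=\tau=0$, until the next takeoff, so the motion is periodic. Since
$v$ has zero mean, Eq.~(\ref{profile}) gives the cycle-averaged flow
\begin{equation}
\bar u(r)=\frac{\rho gJ}{16\pi\eta}\,(a^2-2r^2),\qquad
J=\Phi(\theta_L).
\label{roll}
\end{equation}
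The net wall impulse $J$ is the strength of the roll, and $J>0$
means downward flow at the wall.

The stationary concentration $c$ of large particles is defined on
$r<a-d$, $0<z<H$. It obeys
\begin{equation}
\nabla\cdot{\bf j}=0,\quad
{\bf j}=bc\,{\bf e}_z-D\nabla c,\quad b(r)=\bar u(r)-w,
\label{transport}
\end{equation}
with no flux through the boundary. Let $N$ be the number of large
particles, and let $N_t$ and $N_b$ be their numbers per unit height
at the top and bottom. Following the surface counts of
Ref.~\cite{ulrich}, we call $N_t>N_b$ the BNE and $N_t<N_b$ the
RBNE.

{\it Results and discussion.-} The model has the following
properties.

{\bf Theorem.} {\it Let $1<\Gamma<\sqrt{1+\pi^2}$ and $\epsilon>0$.

(a) For every $m$, $D$, and $H$,
\begin{equation}
\begin{gathered}
N_t-N_b=\frac{Nw}{D}\Big(\frac{J}{J_c}-1\Big),\\
J_c=\frac{16\pi\eta w}{\rho g\,d\,(2a-d)} .
\end{gathered}
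\label{criterion}
\end{equation}

(b) $J(m)$ is continuous and smaller than $G(\alpha)$. There is a
finite $m_*$ such that $J>0$ for $0<m<m_*$, while $J=0$ for $m=0$
and for $m\ge m_*$. Near $m=0$, $J$ increases strictly, and
\begin{equation}
J=(T_\uparrow-T_\downarrow)\,m+o(m),\qquad T_\uparrow>T_\downarrow .
\label{weak}
\end{equation}
It decreases strictly on an interval $[m_\uparrow,m_*]$, where
$m_\uparrow<m_*$ and $m_\uparrow\le\Gamma-1$.

(c) As $\epsilon\to0$, $m_*\to1-\Gamma\cos\beta$. On the nonempty
range $\Gamma-1\le m<1-\Gamma\cos\beta$,
\begin{equation}
J\to G(\gamma),\qquad \gamma=\arccos\frac{1-m}{\Gamma}.
\label{strong}
\end{equation}

(d) As $H\to\infty$, uniformly in $m$,
\begin{equation}
\frac{N_t-N_b}{N_t+N_b}
=\tanh\Big[\frac{wH}{2D_*}\Big(\frac{J}{J_c}-1\Big)\Big]+O(H^{-1}),
\label{tanh}
\end{equation}
where}
\begin{equation}
D_*=D+\frac{w^2(a-d)^6}{48\,D\,d^2(2a-d)^2}.
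\label{dstar}
\end{equation}

Parts (a) and (b) give the friction window. If $J_c\ge\max J$, no
friction coefficient produces a BNE. If $J_c<\max J$, the BNE occurs
on a nonempty set of $m$ bounded away from $0$ and $m_*$, and the
RBNE occurs on both sides of it. Between its increasing and
decreasing end branches $J$ has a positive lower bound. When $J_c$
is below this bound there are exactly two transitions,
\begin{equation}
{\rm RBNE}\ \xrightarrow{\ \mu_1\ }\ {\rm BNE}\
\xrightarrow{\ \mu_2\ }\ {\rm RBNE}.
\end{equation}
The first has the direction seen in Ref.~\cite{ulrich}. To leading
order in $J_c$ it lies at
\begin{equation}
\mu_1=\frac{\rho ga\,J_c}{2p\,(T_\uparrow-T_\downarrow)}.
\end{equation}
For $\epsilon\to0$ the second is given by $G(\gamma)=J_c$.

At $\Gamma=2$, for example, $T_\uparrow\approx3.29$ and
$T_\downarrow\approx1.37$, so $J\approx1.93\,m$ for weak friction.
For $\epsilon\to0$, $J$ falls from $1.11$ at $m=1$ to zero at
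$m\approx2.25$. No choice of $m$ and $\epsilon$ gives more than
$G(\alpha)\approx1.37$.

We prove the theorem by taking up in turn the competition with
weight, the origin of the convection, and the sharpness of the
transitions.

The competition with weight follows from one identity. Let
$L=D\nabla^2+b\,\partial_z$, and let $W$ be smooth with
$\partial_rW=0$ at $r=a-d$. Equation (\ref{transport}) gives
$\int{\bf j}\cdot\nabla W\,dV=0$. An integration by parts turns this
into
\begin{equation}
\int c\,LW\,dV=D\Big[\int c\,\partial_zW\,d^2r\Big]_{z=0}^{z=H}.
\label{green}
\end{equation}
Let $\langle\cdot\rangle$ be the average over the disk $r<a-d$. By
Eq.~(\ref{roll}),
\begin{equation}
\langle b\rangle=w\delta,\qquad \delta=J/J_c-1 .
\end{equation}
Choose $\zeta(r)$ with $D\nabla^2\zeta=b-\langle b\rangle$ and
$\zeta'(a-d)=0$. Then $W=z-\zeta$ has $LW=w\delta$, and
Eq.~(\ref{green}) proves (a).

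The convection has a simple origin. The bed rises and falls through
the same distance, so a wall force proportional to $v$ delivers no
net impulse. Sliding friction instead counts the time spent moving
in each direction, and the rise is slower than the fall.
Rectification by dry friction is familiar from vibratory transport
\cite{blekhman}. The difficulty here is that friction also slows the
fall. The following lemma shows that this never reverses the roll,
for a whole class of wall laws.

{\bf Lemma.} {\it Let $1<\Gamma<\sqrt{1+\pi^2}$. In
Eq.~(\ref{flight}), let $\phi$ be odd, Lipschitz, and nondecreasing,
with $\phi(s)/s$ nonincreasing for $s>0$. Then
$\theta_L<2\pi-\alpha$, the landing speed exceeds the largest upward
speed, and $0\le J<G(\alpha)$. Moreover, $J=0$ if and only if $\phi$
is linear over all speeds attained in the flight.}

The proof has four steps.

(1) {\it Shape of the flight.} Because $\phi$ is Lipschitz,
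$\ddot v=\dot F-\ell\,\dot v$ almost everywhere, with a bounded
function $\ell(\theta)$. Therefore $\dot v\exp(\int\ell\,d\theta)$
starts at zero, increases strictly on $(-\alpha,0)$, and decreases
strictly on $(0,\pi)$. While $v>0$ we have $v\le G$, so $v$ returns
to zero at some $\theta_a\le\beta<\pi$. It follows that $v$
increases strictly to a maximum $v_m\le G(\alpha)$ at a phase
$\theta_m<\theta_a$, and that $\dot v<0$ on $(\theta_m,\pi]$. In
particular $F(\theta_a)=\dot v(\theta_a)<0$, so $\theta_a>\alpha$.

The downward speed $y=-v$ obeys $\dot y=-F-\phi(y)$. It stays
positive on $(\theta_a,2\pi-\alpha]$, because $-F>0$ inside this
interval. Define
\[
\theta_e=\pi+\arccos(1-2/\Gamma)<2\pi-\alpha .
\]
On $[\pi,\theta_e)$ we have
$-F>\Gamma-1\ge F(\theta_m)=\phi(v_m)$. Hence, on all of
$[\theta_a,\theta_e)$, $\dot y>0$ whenever $y\le v_m$. Before
$\theta_e$ the fall therefore passes each speed $s\le v_m$ at most
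once.

(2) {\it The fall passes each speed more quickly than the rise.} For
$0\le s<v_m$, let $q_\uparrow(s)$ be the value of $F$ when the rise
first reaches speed $s$. Let $q_\downarrow(s)$ be the value of $-F$
when the fall reaches it, if this happens before $\theta_e$. For
$s>0$ both obey
\begin{equation}
\frac{dq}{ds}=\frac{\dot q}{q-\phi(s)},\qquad q-\phi(s)>0 .
\end{equation}
Initially $q_\downarrow(0)>0=q_\uparrow(0)$. Suppose that the two
functions meet for the first time at a value $q$. Then
$0<q\le\Gamma-1$, so the phase of the fall is still below $\pi$. Put
\begin{equation}
\sigma_\pm(q)=\sqrt{\Gamma^2-(1\pm q)^2}.
\end{equation}
At the meeting point $\dot q=\sigma_-$ in the fall, while
$|\dot q|=\sigma_+<\sigma_-$ in the rise. Thus
$q_\downarrow-q_\uparrow$ would have a positive derivative at its
first zero, which is impossible. So $q_\downarrow>q_\uparrow$. Since
$d\theta=ds/[q-\phi(s)]$, every continuous $\chi\ge0$ on $[0,v_m]$
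satisfies
\begin{equation}
\int_{{\rm fall},\;y\le v_m,\;\theta<\theta_e}\!\!\chi(y)\,d\theta
\le\int_{-\alpha}^{\theta_m}\chi(v)\,d\theta .
\label{compare}
\end{equation}

(3) {\it The accumulated impulse stays nonnegative.} Take
$\chi(s)=\phi(s)-\kappa s$ with $\kappa=\phi(v_m)/v_m$. This odd
function is nonnegative on $[0,v_m]$ and nonpositive above $v_m$.
The quantity $\Psi=\Phi-\kappa h$ obeys $\dot\Psi=\chi(v)$, so it is
nonnegative during the rise. During the fall, up to $\theta_e$,
Eq.~(\ref{compare}) gives
\begin{equation}
\Psi(\theta)\ge\int_{\theta_m}^{\theta_a}\!\chi(v)\,d\theta'
+\int_{y>v_m,\;\theta'<\theta}\!\!|\chi(y)|\,d\theta'\ge0 .
\label{psi}
\end{equation}
To continue past $\theta_e$ we use
\begin{multline}
-G(\theta_e)-G(\alpha)\\
=\theta_e+2\sqrt{\Gamma-1}-3(\tan\alpha-\alpha)>0 .
\label{late}
\end{multline}
Indeed, $\theta_e>\pi+1$ because $1-2/\Gamma<0.4<\cos1$. For
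$\Gamma\le2$ the subtracted term is at most $3\sqrt3-\pi<2.1$. For
$\Gamma\ge2$ it is below $3(\pi-\arctan\pi)<5.7$, while the other
two terms sum to more than $\pi+3$.

If the bed is in flight at a phase in $[\theta_e,2\pi-\alpha]$ and
$\Psi\ge0$ there, then $\Phi\ge0$. Equation (\ref{late}) then gives
$y=\Phi-G\ge-G(\theta_e)>v_m$. But $\Psi$ cannot decrease while
$y>v_m$, so there is no first phase at which $y$ returns to $v_m$.
Thus Eq.~(\ref{psi}) and $\Phi\ge0$ persist until landing or until
$2\pi-\alpha$.

(4) {\it Landing.} A flight lasting until $2\pi-\alpha$ would end
with
\[
h\le\int_{-\alpha}^{2\pi-\alpha}G\,d\theta=2\pi(\tan\alpha-\pi)<0 .
\]
So the bed lands earlier, and $J=\Psi(\theta_L)\ge0$. Every attained
speed occurs in one of the two integrals of Eq.~(\ref{psi}). Hence
$J=0$ forces $\phi(s)=\kappa s$ at all these speeds. The converse
holds because $\int v\,d\theta=0$. Also
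$J\le\Phi(\theta_a)=G(\theta_a)<G(\alpha)$. Finally,
Eq.~(\ref{compare}) with $\chi(s)=s$ shows that the distance fallen
at speeds $y\le v_m$ is less than the height risen. The bed
therefore exceeds $v_m$ before it lands, and by steps (1) and (3) it
stays above $v_m$. This proves the lemma.

We now apply the lemma to the Coulomb law (\ref{law}) to obtain (b).
The landing speed is nonzero, so $\theta_L$ and $J$ depend
continuously on $m$. Let $v_0$ be the flight without slip, for which
$\phi(v)=v/\epsilon$. Let $\epsilon m_\uparrow$ and $\epsilon m_*$
be its largest upward and downward speeds. The lemma gives
$m_\uparrow<m_*$, and $m_\uparrow=F(\theta_m)\le\Gamma-1$. For
$m\ge m_*$ the actual flight is $v_0$, so $J=0$. For $0<m<m_*$ the
speed must exceed $\epsilon m$ at some time, since otherwise the
flight would equal $v_0$. The lemma then gives $J>0$.

For weak friction, compare two values $0\le m<m'\le\nu$, continuing
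Eq.~(\ref{flight}) past landing where necessary. Primes mark
quantities belonging to $m'$. The quotient $Z=(\Phi'-\Phi)/(m'-m)$
obeys $|\dot Z|\le1+|Z|/\epsilon$, so $Z$ and $\dot Z$ are bounded
independently of $\nu$. Both velocities lie within $2\pi\nu$ of $G$.
Wherever $|G|>(2\pi+\epsilon)\nu$, both beds therefore slip in the
same direction, and $\dot Z={\rm sgn}\,G$. The measure of the
remaining phases vanishes as $\nu\to0$. The landing phases differ by
$O(m'-m)$, which contributes only $O(\nu)\,(m'-m)$ to $J'-J$. Hence
\begin{equation}
\frac{J'-J}{m'-m}\to T_\uparrow-T_\downarrow\qquad(\nu\to0).
\end{equation}
For the frictionless gap $h_f=\int_{-\alpha}^\theta G\,d\theta'$,
two integrations of $F(\beta+x)-F(\beta-x)$ give
\begin{equation}
h_f(\beta+x)-h_f(\beta-x)=-2\Gamma\sin\beta\,(x-\sin x).
\end{equation}
At $x=T_\uparrow$ this says $h_f(\beta+T_\uparrow)<0$. Thus
$T_\downarrow<T_\uparrow$, which proves Eq.~(\ref{weak}) and the
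strict increase.

For strong friction, take $m_\uparrow\le m<m'\le m_*$. Neither bed
slips while rising, so the two rises coincide. In the fall the
larger friction gives $y'\le y$ at each phase. The two speeds are
not identical, because the bed with $m<m_*$ slips. Therefore
$\theta_L'>\theta_L$ and $\Phi'=G+y'\le\Phi$. As $\Phi'$ decreases
strictly during the fall,
\[
J'<\Phi'(\theta_L)\le\Phi(\theta_L)=J .
\]
This completes (b). Once the bed sticks during the whole rise, extra
friction acts only on the fall, and it weakens the roll.

For (c) we first check that the range is nonempty. At $m=\Gamma-1$,
using $q=|F|$ as the variable of integration,
\[
G(\gamma)=\int_0^{\Gamma-1}
\Big(\frac{2}{\sigma_+}-\frac{1}{\sigma_-}\Big)\,q\,dq>0 .
\]
So $\gamma<\beta$, which means $\Gamma-1<1-\Gamma\cos\beta$. Next,
$\xi=v_0/\epsilon-F$ obeys $\dot\xi=-\xi/\epsilon-\dot F$ with
$\xi(-\alpha)=0$, so $|\xi|\le\epsilon\Gamma$. The flight without
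slip thus has velocity $\epsilon F+O(\epsilon^2)$ and gap
$\epsilon G+O(\epsilon^2)$. It ends at $\beta+O(\epsilon)$, which
gives the limit of $m_*$.

For $m$ in the stated range, slip begins in the fall at the phase
$\gamma+O(\epsilon)$. At that moment $h=O(\epsilon)$ and
$\Phi=G(\gamma)+O(\epsilon)$. Afterwards $\dot y>0$, and
$\ddot y=\Gamma\sin\theta$ has a positive lower bound near $\gamma$.
The distance fallen therefore grows at least as the cube of the
elapsed phase, and the bed lands within $O(\epsilon^{1/3})$. Since
$|\dot\Phi|\le m$, Eq.~(\ref{strong}) follows.

The sharpness of the transitions comes from the height of the bed,
as in a thermogravitational column \cite{furry}. Let $\Lambda(k)$ be
the largest eigenvalue of $D\nabla^2-kb+Dk^2$ on the disk $r<a-d$,
with zero normal derivative. Let $\psi>0$ be its eigenfunction, with
$\langle\psi\rangle=1$. The eigenvalue is simple, so both are
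analytic in $k$ and $\delta$. Choosing $\langle\zeta\rangle=0$,
perturbation theory gives $\psi=1+k\zeta+O(k^2)$ and
\begin{equation}
\Lambda/k=-w\delta+D\big(1+\langle|\nabla\zeta|^2\rangle\big)k+O(k^2).
\end{equation}
At $\delta=0$,
\[
\frac{d\zeta}{dr}=\frac{wr\,[(a-d)^2-r^2]}{2Dd\,(2a-d)},
\]
and the coefficient of $k$ equals $D_*$. This is the Taylor--Aris
dispersion coefficient \cite{taylor}.

By the Rayleigh principle, $\Lambda-Dk^2$ is a maximum of affine
functions of $k$ and is therefore convex. It vanishes at $k=0$, so
$\Lambda/k$ increases with slope at least $D$. Hence $\Lambda/k$ has
a single zero $k(\delta)$. This zero is analytic in $\delta$, has
the sign of $\delta$, and equals $w\delta/D_*+O(\delta^2)$. The
function $W=\psi e^{-kz}$ then satisfies $LW=0$, and for
$\delta\ne0$ Eq.~(\ref{green}) becomes
\begin{equation}
\int_{z=H}c\,\psi\,d^2r=e^{kH}\int_{z=0}c\,\psi\,d^2r .
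\end{equation}
By (b), $\delta$ stays in a bounded interval. On this interval
$\ln\psi=O(\delta)$, so $\ln(N_t/N_b)=kH+O(\delta)$ uniformly in
$H$. At $\delta=0$ this holds by (a).

The left side of Eq.~(\ref{tanh}) equals
$\tanh[\frac12\ln(N_t/N_b)]$. For large $H$ the arguments of the two
hyperbolic tangents have the same sign and have magnitude at least
$CH|\delta|$, with a constant $C>0$. They differ by
$O(|\delta|+H\delta^2)$. The error in Eq.~(\ref{tanh}) is thus at
most of order $(|\delta|+H\delta^2)e^{-2CH|\delta|}=O(1/H)$. This
proves (d) and the theorem. Where $J\propto\mu$, the relative width
of the first transition is $\Delta\mu/\mu_1\approx2D_*/wH$.

The sign of the wall impulse does not depend on the tube being tall
or round. Consider vertical walls of any cross section and a bed of
any depth, whose top and bottom are free of stress in flight and
whose change of shape is neglected. Under (ii) and (iii) the flow
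minimizes the sum of a quadratic viscous term $Q({\bf u})$ and the
wall term $S({\bf u})=\mu p\oint|{\bf u}|\,dA$ \cite{duvaut}. The
minimum $E(v)$ is taken over incompressible fields that are tangent
to the walls and have mean vertical velocity $v$. It is even and
convex, and $dE/dv$ is the total wall force. Writing
${\bf u}=v{\bf U}$ gives
\begin{equation}
E(\sqrt x)=\min_{\bf U}\,[\,x\,Q({\bf U})+\sqrt x\,S({\bf U})\,],
\end{equation}
which is concave in $x$. So $E$ has no kinks at $v>0$, and
$v^{-1}dE/dv$ is nonincreasing there. A trial field without slip
shows that this ratio is bounded. The wall force thus meets the
conditions of the lemma, and its net impulse is never upward.

The theorem concerns the model, and we claim no quantitative fit to
Ref.~\cite{ulrich}. That experiment used a shallow bed with many
large beads, and of its two accelerations, $\Gamma=2$ and $5$, only
the first is in our range. With Stokes settling of spheres of
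density $\rho_L$, and $d=R$, the viscosity cancels from the
threshold:
\begin{equation}
J_c=\frac{32\pi}{9}\,\frac{\rho_L-\rho}{\rho}\,\frac{R}{2a-R}.
\end{equation}
Inserting the experimental values regardless ($a=10.5$~mm,
$R=1.2$~mm, $\rho_L=8.4$~g/cm$^3$, and $\rho\approx2.6$~g/cm$^3$ for
a packing fraction of $0.6$) gives $J_c\approx1.5$. This has the
size of the largest possible $J$ at $\Gamma=2$, but lies above it.
Real beds also dilate in flight, and a very rough wall can move the
slip into the bed, which would cap the effective $\mu$.

The second transition remains to be tested. It agrees in trend with
the weakening of the BNE in Ref.~\cite{matsumura}, but grain and
wall friction were varied together there. Its cause also differs
from that of the re-entrant onset of thermal convection in
Ref.~\cite{risso}, which reflects a maximum of the collisional
energy loss. A direct test would vary the wall friction alone.

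{\it Conclusion.-} In a viscous bouncing bed, Coulomb friction at
the sidewall is enough to drive a roll that descends at the wall.
The roll requires both friction and slip, so it disappears for
smooth walls and for sticking walls. Heavy particles rise exactly
when the net wall impulse exceeds $J_c$, and in a tall bed the
change takes place over a range of $J/J_c$ proportional to $1/H$. A
steady increase of wall friction can therefore switch the BNE on and
later switch it off again.

\end{document}
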